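\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ft}{\widetilde F}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\Sb}{\mathsf S}
\newcommand{\Tb}{\mathsf T}

\title{Quark-condensate terms in $B$-meson light-cone sum rules\\
and the isovector $B\to p$ form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay of a $B^+$ meson into a proton and a dark antibaryon $\Psi$ tests
$B$-mesogenesis. Recent light-cone sum rules with $B$-meson distribution
amplitudes predict that the $B\to p$ form factors in the so-called model $(b)$
are twice those in model $(d)$. We show that this relation comes from a chiral
selection rule. With the Ioffe current, the terms kept so far cannot detect the
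isovector part of the three-quark operator, at any twist or order in $\alpha_s$.
We calculate the factorizable quark- and mixed-condensate terms, which do detect
it. In model $(d)$ they exceed the known terms by one power of $m_B$. We obtain
sum rules free of the $N(1535)$ pole for all three right-handed $bud$ operators.
The dominant model-$(d)$ form factor changes sign, becomes four times larger,
and is five times less sensitive to the duality threshold. A second proton
current supports this result without a factorization assumption. For
$m_\Psi=1$--$2$ GeV, the lower limit on $\mathrm{BR}(B^+\to p\Psi)$ in model
$(d)$ rises to $(0.4\text{--}1.1)\times10^{-6}$. This is at least 20 times the
previous limit from this method, and 3--6 times the limit from nucleon
distribution amplitudes.
\end{abstract}

\section{Introduction}

In $B$-mesogenesis \cite{EEN,AEE}, the baryon asymmetry and dark matter
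originate in $B$ decays to baryons and a dark antibaryon $\Psi$. The mechanism
needs an inclusive branching fraction above roughly $10^{-4}$. The searches for
$B^+\to p\Psi$ at BaBar \cite{BaBar} and Belle \cite{Belle} reach about
$10^{-6}$. Connecting these numbers requires the $B\to p$ form factors of
three-quark operators.

These form factors were calculated from light-cone sum rules (LCSRs) with
nucleon distribution amplitudes (DAs) in \cite{KW,EG}, and up to twist six in
\cite{BW}. A calculation in $k_T$ factorization (pQCD) appeared in \cite{LXL}.
The work closest to ours is that of Biswas, Khodjamirian and Mohamed
\cite{BKM}. They interpolated the proton with the Ioffe current and used
$B$-meson DAs up to twist five. (For a related study of $D$ decays see
\cite{Bansal}.)

Three features of \cite{BKM} call for an explanation. The form factors obey
$F^{(b)}=2F^{(d)}$, whereas \cite{BW,LXL} find a negative ratio. Two of the four
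invariant amplitudes that contain the proton pole vanish in the operator product
expansion (OPE). The other two are dominated by the continuum.

In this paper we trace the first two features to a selection rule, and calculate
the lowest-dimensional factorizable terms that evade it. In these terms one
light-quark line is absorbed by the vacuum condensate. They supply the leading
power of the heavy-quark expansion in model $(d)$, and they also reduce the
dependence on the continuum.

The tools are known. Factorized condensate terms were used with light-meson DAs
for proton decay in \cite{HH} and for $\Lambda_c$ decays in \cite{MohLc}. The
removal of a negative-parity pole by combining Dirac structures is taken from
\cite{KKMW}. Our new results are the selection rule, the condensate terms for
the $B\to p$ transition, and their consequences.

Section~\ref{s:op} introduces the operators and Section~\ref{s:sr} the sum
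rules. The OPE is derived in Section~\ref{s:ope}. Numerical results follow in
Sections~\ref{s:num} and~\ref{s:lim}, and we conclude in Section~\ref{s:con}.
Two appendices collect the DAs and the integral transforms.

\section{The three-quark operators and the $B^+\to p\Psi$ width}
\label{s:op}

In model $(a)$, with $a=d,b,u$, the quark $a$ is paired with $\Psi$. The
Hamiltonian is $-G_{(a)}\Ob_{(a)}\Psi^c+\mathrm{h.c.}$, where
\begin{equation}
\Ob_{(d)}=i\epsilon_{ijk}(\bar u_R^ib_R^{cj})\bar d_R^k,\quad
\Ob_{(b)}=i\epsilon_{ijk}(\bar u_R^id_R^{cj})\bar b_R^k,\quad
\Ob_{(u)}=i\epsilon_{ijk}(\bar d_R^ib_R^{cj})\bar u_R^k .
\end{equation}
Model $(u)$ has a mediator of charge $2/3$ \cite{AEE,LMW} and was not treated in
\cite{BKM}.

We work in the $B$ rest frame with two-component spinors:
\begin{equation}
q=\begin{pmatrix}q_L\\q_R\end{pmatrix},\qquad
\slashed a=\begin{pmatrix}0&\bar a\\\hat a&0\end{pmatrix},\qquad
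\hat a=a^0+\vec a\cdot\vec\tau,\qquad \bar a=a^0-\vec a\cdot\vec\tau .
\end{equation}
Here $\vec\tau$ are the Pauli matrices. With $\varepsilon=i\tau_2$, we have
$\gamma_5=\mathrm{diag}(-1,1)$ and, up to a phase,
$C=\mathrm{diag}(\varepsilon,-\varepsilon)$. For any $2\times2$ matrix we put
$\bar X=-\varepsilon X^T\varepsilon$, which maps $\hat a$ to $\bar a$.

Three quark fields contracted with $\epsilon_{ijk}$ behave as commuting
variables, so we omit colour indices. Let $U,D,H$ denote
$u_R^\dagger,d_R^\dagger,b_R^\dagger$. Up to a common phase,
\begin{equation}
\Ob_{(d)}=(U\varepsilon H)D,\qquad
\Ob_{(b)}=(U\varepsilon D)H,\qquad
\Ob_{(u)}=(D\varepsilon H)U .
\label{e:O}
\end{equation}
Writing out the components gives $\Ob_{(b)}=\Ob_{(d)}-\Ob_{(u)}$. Hence
\begin{equation}
\Ob_{(d)}=\Ob_{(1)}+\tfrac12\Ob_{(b)},\qquad
\Ob_{(u)}=\Ob_{(1)}-\tfrac12\Ob_{(b)},\qquad
\Ob_{(1)}\equiv\tfrac12\big(\Ob_{(d)}+\Ob_{(u)}\big).
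\label{e:iso}
\end{equation}
The light diquark has spin and isospin 0 in $\Ob_{(b)}$, and spin and isospin 1
in $\Ob_{(1)}$. The relation $F^{(b)}=2F^{(d)}$ thus says that the isovector
form factors vanish.

Each operator obeys $\Ob=\Ob\gamma_L$, with $\gamma_L=(1-\gamma_5)/2$. There are
therefore two form factors per operator:
\begin{equation}
\langle p(P)|\Ob_{(a)}|B^+(P+q)\rangle=
\bar u_p(P)\Big[F^{(a)}(q^2)+\Ft^{(a)}(q^2)\frac{\slashed q}{m_p}\Big]\gamma_L .
\end{equation}
They are called $F_{B\to p_R}$ and $\Ft_{B\to p_L}$ in \cite{BKM}. The spin sum
is the trace of
$(\slashed P+m_p)(F+\Ft\slashed q/m_p)\gamma_L\slashed q\,(F+\Ft\slashed q/m_p)$.
At $q^2=m_\Psi^2$ it gives
\begin{equation}
\Gamma=|G|^2\,\frac{\lambda^{1/2}(m_B^2,m_p^2,q^2)}{16\pi m_B^3}
\Big[(m_B^2-m_p^2-q^2)\Big(F^2+\frac{q^2}{m_p^2}\Ft^2\Big)+4q^2F\Ft\Big],
\label{e:width}
\end{equation}
where $\lambda$ is the K\"all\'en function. The interference term agrees with
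\cite{LXL} and is twice the one in \cite{BKM}.

\section{LCSRs free of the $N(1535)$ pole}
\label{s:sr}

We use the correlation function of \cite{BKM},
\begin{equation}
\FF=i\!\int\! d^4x\,e^{iP\cdot x}
\langle0|T\{\eta(x)\,\Ob(0)\}|B^+(P+q)\rangle
=\big[A_1+A_2\slashed P+A_3\slashed q+A_4\slashed P\slashed q\big]\gamma_L .
\label{e:corr}
\end{equation}
Structures ending in $\gamma_R$ are absent because $\Ob=\Ob\gamma_L$, which
confirms a conjecture made there. The Ioffe current \cite{Ioffe} is
$\eta=(u^TC\gamma^\mu u)\gamma_5\gamma_\mu d$, normalized by
$\langle0|\eta|p\rangle=\lambda_pm_pu_p$. From
$u^TC\slashed a\,u=2u_L^T\varepsilon\bar a\,u_R$ and the completeness of the
Pauli matrices, its chiral components are
\begin{equation}
\eta_L=4(u_R\varepsilon d_R)\,u_L,\qquad \eta_R=4(u_L\varepsilon d_L)\,u_R .
\label{e:eta}
\end{equation}
The component $\eta_L$ determines $A_{1,4}$, and $\eta_R$ determines $A_{2,3}$.

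The proton contributes
\begin{equation}
(A_1,A_2,A_3,A_4)=\frac{\lambda_p}{m_p^2-P^2}\,
\big(m_p^2F,\;m_pF,\;m_p\Ft,\;\Ft\big).
\label{e:pole}
\end{equation}
The $N(1535)$, of mass $m_*$ and negative parity, has a residue of the form
$(\slashed P-m_*)(c+c'\slashed q)\gamma_L$. It cancels in $A_1+m_*A_2$ and in
$A_3+m_*A_4$.

Let $\hat A_n$ be the Borel transform of the OPE for $A_n$, multiplied by
$e^{m_p^2/M^2}$, with the spectral density above $s_0$ removed. Quark-hadron
duality for the remaining states gives
\begin{equation}
F=\frac{\hat A_1+m_*\hat A_2}{\lambda_pm_p(m_p+m_*)},\qquad
\Ft=\frac{\hat A_3+m_*\hat A_4}{\lambda_p(m_p+m_*)} .
\label{e:SR}
\end{equation}

\section{Light-cone OPE}
\label{s:ope}

We set $m_u=m_d=0$ and treat the $b$ quark as static. We use the notation
\[
v=\frac{P+q}{m_B},\qquad \ell=P-\omega v,\qquad L=\ln(-\ell^2),\qquad
\sigma=\frac{\omega}{m_B},\qquad \sbar=1-\sigma .
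\]
The DAs $\phi_\pm,g_\pm$ and their integrals $\Phi,G$ are defined in
Appendix~\ref{a:DA}.

\subsection{Terms with one light-quark field}
\label{s:rule}

All $B$-meson DAs used in \cite{BKM} belong to operators with a single
light-quark field. For every such term, with any number of gluon fields and at
any order in $\alpha_s$,
\begin{equation}
\FF^{(1)}=0,\qquad\text{so that}\quad \FF^{(b)}=2\FF^{(d)},
\qquad\text{and}\qquad A_2=A_3=0 .
\label{e:rule}
\end{equation}
Beyond leading order we assume a scheme that respects chirality and the
identities \eqref{e:iso} and \eqref{e:eta}.

To prove \eqref{e:rule}, follow the two light-quark lines that start at $\Ob$.
The only external light field is the incoming spectator, so both lines must end
on $\eta$. Massless propagators and gluon vertices conserve chirality, so both
arrive right-handed. The component $\eta_R$ has only one right-handed field,
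and hence $A_2=A_3=0$.

In $\eta_L$ the two lines end on $(u_R\varepsilon d_R)$, which is odd under
$u\leftrightarrow d$. Gluons do not distinguish flavours, so exchanging the
flavours of these lines maps the set of diagrams onto itself. Since $\Ob_{(1)}$
is even under this exchange, the sum of diagrams vanishes.

Thus neither radiative corrections nor higher-twist quark-gluon DAs can change
the factor of two. Operators with at least three light-quark fields are needed.

\subsection{Contribution of the quark condensate}

Let $S_u,S_d$ be the $2\times2$ matrices of the lines starting at $U,D$, and let
$W$ be that of the spectator. In a current $(u\varepsilon d)u'$, either $u'$ or
$u$ annihilates the spectator. Contracting the indices with \eqref{e:O} gives
the following kernels $K$:
\begin{equation}
\begin{array}{c|cc}
 &\Ob_{(b)}&\Ob_{(d)}\\\hline
\text{I: spectator }u'&\mathrm{tr}(\bar S_uS_d)\,W&W\bar S_uS_d\\
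\text{II: spectator }u&S_u\bar S_dW&-S_u\bar WS_d
\end{array}
\label{e:K}
\end{equation}
Both contractions have colour factor 2 and the same fermionic sign. With the
factor 4 in \eqref{e:eta} and the normalization \eqref{e:W},
\begin{equation}
\FF=-2if_Bm_B\int_0^\infty\! d\omega\int\! d^4x\;e^{i\ell\cdot x}K .
\label{e:master}
\end{equation}
The overall phase is common to all operators and is chosen as in \cite{BKM}.

A line ending on a right-handed field is a propagator. A line ending on a
left-handed field needs the condensate:
\begin{equation}
\langle q_R(x)q_R^\dagger(0)\rangle=S=\frac{i\hat x}{2\pi^2x^4},\qquad
\langle q_L(x)q_R^\dagger(0)\rangle=\kappa=-\frac{\qq}{12}.
\end{equation}
Using $\kappa$ amounts to factorizing the four-quark $B$-to-vacuum matrix
element into $\qq$ times a two-particle DA. This is the one assumption we add to
those of \cite{BKM}.

Contraction I with $\eta_L$ has $S_u=S_d=S$ and $W=W_L$. The integrals
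\eqref{e:FT} give
\begin{equation}
\FF^{(d)}_{\rm loop}=\tfrac12\FF^{(b)}_{\rm loop}
=\frac{f_Bm_B}{16\pi^2}\int_0^\infty\! d\omega
\Big[(\ell^2\phi_+-8g_+)L-\slashed\ell\slashed v
\Big(\Phi L-\frac{8G}{\ell^2}\Big)\Big]\gamma_L .
\label{e:loop}
\end{equation}
This reproduces the complete OPE of \cite{BKM}. Contraction I with $\eta_R$ has
no hard propagator and no light-cone singularity, so it does not enter.

The new terms come from contraction II. For $\eta_L$ we have
$(S_u,S_d,W)=(\kappa,S,W_R)$, and for $\eta_R$ we have $(S,\kappa,W_L)$. Write
$K=i\kappa T/(2\pi^2x^4)$. Using $\bar W_L=W_R$, $\hat x\bar x=x^2$ and
\eqref{e:ibp}, we find
\begin{equation}
\begin{aligned}
T_L^{(b)}&=\bar xW_R=\bar x\,a_+-\tfrac i2x^2\Delta,&\quad
T_R^{(b)}&=\hat xW_L=\hat x\,a_+-\tfrac i2x^2\Delta,\\
T_L^{(d)}&=-W_L\hat x=-\hat x\,a_++\tfrac i2x^2\Delta,&
T_R^{(d)}&=-\hat xW_R=-\hat x\,a_--\tfrac i2x^2\Delta,
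\end{aligned}
\label{e:T}
\end{equation}
where $a_\pm=\phi_\pm+x^2g_\pm$ and $\Delta=\Phi+x^2G$. The leading terms have
opposite signs in the two models, and $T_R$ does not vanish. Both parts of
\eqref{e:rule} are therefore violated.

\subsection{Contribution of the mixed condensate}

The condensate $\langle\bar q\,g_s\sigma_{\mu\nu}G^{\mu\nu}q\rangle=m_0^2\qq$
enters at the same order in $x^2$ as $g_\pm$. In the fixed-point gauge it
appears in two ways. First, the nonlocality of the condensate line replaces
$\kappa$ by $\kappa(1+m_0^2x^2/16)$. Second, a vacuum gluon can join this line
to the propagator \cite{BB}, through
\begin{equation}
\slashed x\to\slashed x-\frac{x^2}{16}
\{\slashed x,\sigma^{\mu\nu}\}\,g_sG^a_{\mu\nu}t^a,\qquad
\langle q\,g_sG^a_{\mu\nu}\bar q\rangle=\frac{\kappa m_0^2}{16}\,
\sigma_{\mu\nu}t^a .
\end{equation}
The colour factor is $t^a\otimes t^a=-2/3$. The chiral blocks of
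$\sigma_{\mu\nu}$ obey
$\sigma^L_{\mu\nu}\otimes\sigma^{L\mu\nu}=4\,\vec\tau\otimes\vec\tau$ and
$\sigma^R_{\mu\nu}\otimes\sigma^{L\mu\nu}=0$. Together the two effects give the
factor
\begin{equation}
1+\frac{m_0^2x^2}{96}\big(6+\vec\tau_U\cdot\vec\tau_D\big),
\label{e:mixed}
\end{equation}
which acts on the spinor indices of $U$ and $D$. The bracket equals 3 for
$\Ob_{(b)}$ and 7 for $\Ob_{(1)}$. By \eqref{e:iso},
\begin{equation}
T^{(b)}\to\Big(1+\frac{m_0^2x^2}{32}\Big)T^{(b)},\qquad
T^{(d)}\to\Big(1+\frac{7m_0^2x^2}{96}\Big)T^{(d)}-\frac{m_0^2x^2}{48}T^{(b)} .
\label{e:Tm}
\end{equation}

As a check, apply the same rule to the chirality-odd two-point function of Ioffe
currents. There the condensate line forms a spin singlet with each of two
propagators, so the bracket is $6-3-3=0$. This reproduces the known absence of
the mixed condensate from that sum rule.

\subsection{The sum rules and their heavy-quark limit}

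We insert \eqref{e:T} and \eqref{e:Tm} in \eqref{e:master} and drop terms that
are regular at $x^2=0$. Define
\[
\chi=-\frac{\qq f_Bm_B}{6},\quad
h_0=4g_++\frac{m_0^2}{8}\phi_+,\quad
h_\pm=4g_\pm+\frac{7m_0^2}{24}\phi_\pm,\quad
k=\frac{m_0^2}{12}\phi_+ .
\]
In four-component form the result is
\begin{align}
\FF^{(b)}_{\bar qq}&=\chi\int_0^\infty\! d\omega
\Big[\slashed\ell\Big(\frac{\phi_+}{\ell^2}+\frac{h_0}{\ell^4}\Big)
-\frac{\Phi}{\ell^2}\Big](1+\slashed v)\gamma_L,
\label{e:Fb}\\
\FF^{(d)}_{\bar qq}&=-\chi\int_0^\infty\! d\omega
\Big[\slashed\ell\Big(\frac{\phi_-}{\ell^2}+\frac{h_-}{\ell^4}\Big)
+\slashed v\slashed\ell\Big(\frac{\phi_+}{\ell^2}+\frac{h_+}{\ell^4}\Big)
+(\slashed v-1)\frac{\Phi}{\ell^2}
+\slashed\ell(1+\slashed v)\frac{k}{\ell^4}\Big]\gamma_L .
\label{e:Fd}
\end{align}
The invariant amplitudes follow from
$\slashed\ell=\sbar\slashed P-\sigma\slashed q$ and
\[
\slashed\ell\slashed v=\frac{\ell^2}{\sbar m_B}+e_-
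+\frac{\slashed P\slashed q}{m_B},\quad
\slashed v\slashed\ell=e_+-\frac{\slashed P\slashed q}{m_B},\quad
e_-=-\frac{\sigma q^2}{\sbar m_B},\quad e_+=\sbar m_B-\frac{q^2}{m_B}.
\]
In terms of the Borel integrals $\Sb$ and $\Tb$ of Appendix~\ref{a:tr}, the
condensate terms in model $(d)$ are
\begin{equation}
\begin{aligned}
\hat A_1^{(d)}/\chi&=\Sb\big[e_+\phi_+-\Phi+k/(\sbar m_B)\big]
-\Tb[e_+h_++e_-k],\\
\hat A_2^{(d)}/\chi&=\Sb[\sbar\phi_-+\Phi/m_B]-\Tb[\sbar(h_-+k)],\\
\hat A_3^{(d)}/\chi&=\Sb[-\sigma\phi_-+\Phi/m_B]+\Tb[\sigma(h_-+k)],\\
m_B\hat A_4^{(d)}/\chi&=-\Sb[\phi_+]+\Tb[h_+-k].
\end{aligned}
\label{e:Ad}
\end{equation}
In model $(b)$ they are
\begin{equation}
\begin{aligned}
\hat A_1^{(b)}/\chi&=\Sb\big[\Phi-e_-\phi_+-h_0/(\sbar m_B)\big]+\Tb[e_-h_0],\\
\hat A_2^{(b)}/\chi&=\Sb[-\sbar\phi_++\Phi/m_B]+\Tb[\sbar h_0],\\
\hat A_3^{(b)}/\chi&=\Sb[\sigma\phi_++\Phi/m_B]-\Tb[\sigma h_0],\\
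m_B\hat A_4^{(b)}/\chi&=-\Sb[\phi_+]+\Tb[h_0].
\end{aligned}
\label{e:Ab}
\end{equation}
The loop \eqref{e:loop} is added once in model $(d)$ and twice in model $(b)$:
\begin{equation}
\begin{aligned}
\hat A_1^{\rm loop}&=\frac{f_Bm_B}{16\pi^2}\Big\{\int_0^{\omega_0}\! d\omega
\big[E_0(8g_++e_-\Phi)-E_1(\sbar\phi_+-\Phi/m_B)\big]-8\,\Sb[e_-G]\Big\},\\
\hat A_4^{\rm loop}&=\frac{f_B}{16\pi^2}
\Big\{\int_0^{\omega_0}\! d\omega\,E_0\Phi-8\,\Sb[G]\Big\}.
\end{aligned}
\label{e:Al}
\end{equation}
Equations \eqref{e:SR} and \eqref{e:Ad}--\eqref{e:Al} are our main analytic
result. Model $(u)$ follows from $F^{(u)}=F^{(d)}-F^{(b)}$, and likewise for
$\Ft$. By isospin symmetry, the model-$(u)$ form factors also describe
$B^0\to n\Psi$ in model $(d)$, up to a sign.

Now let $m_B\to\infty$ at $q^2=0$, so that $\omega\le s_0/m_B$ and
$f_B\propto m_B^{-1/2}$. Near $\omega=0$, the DA $\phi_-$ is finite,
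$\phi_+,\Phi,g_-$ are $O(\omega)$, and $g_+,G$ are $O(\omega^2)$. With
$w(s)=e^{(m_p^2-s)/M^2}$ we obtain
\begin{multline}
F^{(d)}(0)\to\frac{-\qq f_B}{6\lambda_pm_p(m_p+m_*)}
\Big\{\phi_+'(0)\int_0^{s_0}\! ds\,w(s)\Big(s-\frac{7m_0^2}{24}\Big)\\
+m_*\phi_-(0)\Big[\int_0^{s_0}\! ds\,w(s)-\frac{7m_0^2}{24}w(0)\Big]\Big\}.
\label{e:HQ}
\end{multline}
Both terms in braces are positive for the inputs below, so
$F^{(d)}(0)\propto m_B^{-1/2}$. In contrast, $\hat A_1^{\rm loop}$ and
$\hat A^{(b)}_{1,2}$ are $O(f_Bm_B\omega_0^2)=O(m_B^{-3/2})$. At this order in
$\alpha_s$, the factor-of-two relation is thus replaced by
\begin{equation}
F^{(b)}(0)/F^{(d)}(0)=O(1/m_B),\qquad F^{(u)}(0)/F^{(d)}(0)\to1 .
\end{equation}
This has a simple interpretation. Two fast right-handed quarks moving together
have parallel spins, so creating them as a scalar diquark costs a power of their
energy.

\subsection{A check with the leading-twist current}

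The isovector form factor can also be reached without condensates. Take
$n=(1,0,0,-1)$ and write $a^+=n\cdot a$. The current
$(u^TC\slashed nu)\gamma_5\slashed nd$ \cite{CZ} has the proton matrix element
$f_NP^+\slashed nu_p$. In components, $4u_{R\uparrow}d_{R\uparrow}u_{L\downarrow}$
has the matrix element $f_NP^+(u_p)_{R\uparrow}$. Removing its isospin-$3/2$
part \cite{BLW} leaves
\begin{equation}
J=\tfrac43\,u_{R\uparrow}
\big(d_{R\uparrow}u_{L\downarrow}-u_{R\uparrow}d_{L\downarrow}\big).
\end{equation}
The right-handed pair in $J$ is flavour symmetric. By the argument of
Section~\ref{s:rule}, the loop now detects only $\Ob_{(1)}$.

The contraction with the $\uparrow$ component of the operator has the numerator
\[
x^+\big[\hat x_{\uparrow\uparrow}(W_L)_{\downarrow\downarrow}
-\hat x_{\uparrow\downarrow}(W_L)_{\downarrow\uparrow}\big]
=x^+(\hat xW_R)_{\uparrow\uparrow}
=x^+\big[x^+a_-+\tfrac i2x^2\Delta\big].
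\]
The prefactor is one third of that in \eqref{e:master}. We obtain
\begin{equation}
\FF_J^{(1)}=\frac{f_Bm_B}{144\pi^2}\int_0^\infty\! d\omega
\Big[(\ell^+)^2\Big(\phi_-L-\frac{12g_-}{\ell^2}\Big)
+3\ell^+\Big(\Phi L-\frac{8G}{\ell^2}\Big)\Big].
\end{equation}
For $q\propto n$, the proton residue is $f_Nm_B^2F^{(1)}(0)$. Therefore
\begin{equation}
F^{(1)}(0)=-\frac{f_Bm_B}{144\pi^2f_N}
\Big\{\int_0^{\omega_0}\! d\omega\,E_0
\Big(\sbar^2\phi_-+\frac{3\sbar\Phi}{m_B}\Big)
-12\,\Sb\Big[\sbar^2g_-+\frac{2\sbar G}{m_B}\Big]\Big\}.
\label{e:J}
\end{equation}
This also scales as $m_B^{-1/2}$. Since $f_N/\lambda_p<0$ \cite{BLW}, its limit
has the same sign as \eqref{e:HQ}.

\section{Numerical results}
\label{s:num}

\subsection{Input parameters}

For a direct comparison we keep the inputs of \cite{BKM}:
\begin{gather*}
m_B=5.279~\text{GeV},\quad m_p=0.938~\text{GeV},\quad
f_B=0.190~\text{GeV},\quad \tau_B=1.638~\text{ps},\\
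\lambda_p=-(27\pm9)\times10^{-3}~\text{GeV}^2,\quad
\lambda_B=0.46\pm0.11~\text{GeV},\quad R=0.30,\quad s_0=2.25~\text{GeV}^2 .
\end{gather*}
We take $M^2=1.75$ GeV$^2$, the centre of their Borel window. The additional
inputs are $m_*=1.535$ GeV, the condensates $\qq=-(0.24\pm0.01~\text{GeV})^3$
and $m_0^2=0.8\pm0.2$ GeV$^2$ \cite{CK}, and $f_N=5.0\times10^{-3}$ GeV$^2$
\cite{BLW}. The scale is 1 GeV.

The integrands are smooth on $[0,\omega_0]$, and we evaluated them by hand with
the three-point Gauss rule. For example, at $q^2=0$ this gives
$\Sb[\sbar\phi_+]=0.1882$, against the exact value $0.1881$. All form factors
below are in units of $10^{-2}$ GeV$^2$.

\subsection{Form factors}

We first use \eqref{e:Al} alone, with the one-pole ansatz of \cite{BKM}. This
gives $F^{(d)}(0)=1.05$ and $\Ft^{(d)}(0)=0.22$, in agreement with their values
$1.0$ and $0.22$. Table~\ref{t:parts} shows the new sum rules. In $F^{(d)}$, the
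higher-twist and mixed-condensate corrections are each about 20\% of the leading
term.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrr|r|r}
 &loop&$\qq$, tw 2--3&$\qq$, tw 4--5&$m_0^2\qq$&sum&$q^2=4$ GeV$^2$\\\hline
$F^{(d)}$&$0.40$&$-7.79$&$1.69$&$1.54$&$-4.16$&$-4.38$\\
$\Ft^{(d)}$&$0.136$&$0.328$&$-0.082$&$-0.050$&$0.332$&$0.397$\\
$F^{(b)}$&$0.80$&$1.57$&$-0.27$&$-0.09$&$2.01$&$2.33$\\
$\Ft^{(b)}$&$0.272$&$0.238$&$-0.043$&$-0.016$&$0.450$&$0.544$
\end{tabular}
\caption{Contributions to \eqref{e:SR} at $q^2=0$ for central inputs. The last
column is the total at $q^2=4$ GeV$^2$.}
\label{t:parts}
\end{table}

We vary $\lambda_B,\lambda_p,\qq$ and $m_0^2$ and add the shifts in quadrature.
For $|F^{(d)}(0)|$ the downward shifts are $1.10,\,1.04,\,0.55,\,0.38$, and the
upward shifts are $1.72,\,2.08,\,0.59,\,0.38$. The total uncertainty is
$^{+67}_{-40}\%$, compared with $^{+120}_{-60}\%$ in \cite{BKM}. Varying $M^2$
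or $R$ over the ranges of \cite{BKM} changes $F^{(d,b)}(0)$ by about 5\% or
less, which we neglect. The resulting intervals are given in Table~\ref{t:cmp}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
 &this work&$B$ DAs \cite{BKM}&nucleon DAs \cite{BW}&pQCD \cite{LXL}\\\hline
$F^{(d)}(0)$&$[-6.9,-2.5]$&$[0.4,2.2]$&$[-3.5,-0.9]$&$-0.71$\\
$\Ft^{(d)}(0)$&$[0.20,0.55]$&$[0.14,0.35]$&$[-0.7,-0.4]$&$0.19$\\
$F^{(b)}(0)$&$[1.1,3.7]$&$[0.8,4.4]$&$[2.2,5.9]$&$0.16$\\
$\Ft^{(b)}(0)$&$[0.28,0.74]$&$[0.28,0.70]$&$[0.4,0.9]$&$0.02$\\
$F^{(u)}(0)$&$[-10.6,-3.7]$&&&\\
$\Ft^{(u)}(0)$&$[-0.19,-0.08]$&&&
\end{tabular}
\caption{Form factors at $q^2=0$. The unobservable overall sign of each column
is fixed by $F^{(b)}(0)>0$.}
\label{t:cmp}
\end{table}

These intervals are parametric. Three comparisons indicate the size of the
systematic error.

\emph{Dirac structures.} By \eqref{e:pole}, each form factor can now be
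extracted from two separate amplitudes with a one-pole ansatz. For $F^{(d)}(0)$,
the amplitudes $A_1$ and $A_2$ give $-4.7$ and $-3.8$, although one is governed
by $\phi_+$ and the other by $\phi_-$. Without the condensates they give $+1.05$
and $0$. The corresponding pairs are $(0.23,0.39)$ for $\Ft^{(d)}$, $(3.2,1.3)$
for $F^{(b)}$ and $(0.15,0.63)$ for $\Ft^{(b)}$. Excited states therefore matter
much more in model $(b)$, and that prediction is less secure.

\emph{Duality threshold.} The derivative $d\ln|F^{(d)}(0)|/d\ln s_0$ is $0.56$,
compared with $2.8$ for the sum rule of \cite{BKM}. In model $(b)$ it drops from
$2.8$ to $1.7$.

\emph{Other determinations.} For $F^{(1)}=F^{(d)}-F^{(b)}/2$ we have
\begin{equation}
F^{(1)}(0)=
\begin{cases}
-5.2&\text{Ioffe current, Eq.~\eqref{e:SR}},\\
-3.9&\text{leading-twist current, Eq.~\eqref{e:J}},\\
-4.3&\text{nucleon DAs, central values of \cite{BW}},
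\end{cases}
\end{equation}
whereas \cite{BKM} implies zero. The second value is only a rough check. Its
twist-2,3 part alone is $-8.5$, and it omits three-particle and condensate
terms.

The relative sign of $F^{(d)}$ and $F^{(b)}$ now agrees with both \cite{BW} and
\cite{LXL}. Two differences remain. The pQCD magnitudes are smaller than ours.
Our sign of $\Ft^{(d)}$ agrees with \cite{LXL} but not with \cite{BW}.

\subsection{Branching fractions}

We evaluate the sum rules directly at $q^2=4$ GeV$^2$, which is within the range
used for light mesons in \cite{GKvD}. For other values we use the
parametrization \cite{BCL,BKM}
\begin{equation}
F(q^2)=\frac{F(0)}{1-q^2/m_R^2}\Big[1+\beta\Big(z+\frac{z^2}2\Big)\Big],\qquad
z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+}}{\sqrt{t_+-q^2}+\sqrt{t_+}} .
\end{equation}
The two isospin channels have different singularities. For $\Ob_{(b)}$ we take
$m_R=m_{\Lambda_b}$ and $t_+=(m_{\Lambda_b}+2m_\pi)^2$. For $\Ob_{(1)}$ the cut
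starts at $t_+=(m_{\Lambda_b}+m_\pi)^2$, and we represent the nearby $\Sigma_b$
resonance by $m_R=5.81$ GeV. The two points in Table~\ref{t:parts} fix
$\beta\simeq-0.4,\,-1.8,\,1.7,\,-0.9$ for
$F^{(b)},\Ft^{(b)},F^{(1)},\Ft^{(1)}$, respectively.

At $m_\Psi=2$ GeV, Eq.~\eqref{e:width} gives
\begin{equation}
\begin{aligned}
\mathrm{BR}_{(d)}&=\big(3.3^{+5.8}_{-2.1}\big)\times10^{-5}\;
|G_{(d)}|^2/(10^{-13}~\text{GeV}^{-4}),\\
\mathrm{BR}_{(b)}&=\big(0.63^{+1.43}_{-0.43}\big)\times10^{-6}\;
|G_{(b)}|^2/(4.7\times10^{-15}~\text{GeV}^{-4}),\\
\mathrm{BR}_{(u)}&=\big(8.0^{+16}_{-5.3}\big)\times10^{-5}\;
|G_{(u)}|^2/(10^{-13}~\text{GeV}^{-4}).
\end{aligned}
\end{equation}
Here the parametric shifts of $\sqrt\Gamma$ were added in quadrature. For the
same couplings, \cite{BKM} found $(2.9^{+10.0}_{-2.4})\times10^{-6}$ in model
$(d)$ and $(0.54^{+2.0}_{-0.44})\times10^{-6}$ in model $(b)$.

\section{Lower limits from the exclusive-to-inclusive ratio}
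\label{s:lim}

Following \cite{LMW}, viable mesogenesis requires
\begin{equation}
\mathrm{BR}(B^+\to p\Psi)>10^{-4}\;\Gamma(B^+\to p\Psi)/\Gamma_{\rm incl},
\label{e:lim}
\end{equation}
in which the coupling cancels. We use the leading inclusive width, which is the
same in all three models \cite{LMW}:
\begin{equation}
\Gamma_{\rm incl}=\frac{|G|^2m_b^5}{3072\pi^3}
\big(1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho\big),\qquad
\rho=\frac{m_\Psi^2}{m_b^2},
\end{equation}
with $m_b=4.47$ GeV as in \cite{BKM,LMW}.

As in \cite{BKM}, the limit is the lower edge of the uncertainty band. In
Table~\ref{t:lim} we have recomputed the earlier limits from the published
ranges of the $z$-expansion parameters, using \eqref{e:width} and the same
$\Gamma_{\rm incl}$. The ratios between columns are thus independent of the
inclusive width.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cc|c|c}
 & &\multicolumn{2}{c|}{this work}&from \cite{BKM}&from \cite{BW}\\
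model&$m_\Psi$ [GeV]&central&lower edge&lower edge&lower edge\\\hline
$(d)$&1&12&4.5&0.14&0.74\\
$(d)$&2&30&11&0.53&3.4\\
$(b)$&1&3.3&1.0&0.54&3.9\\
$(b)$&2&12&3.9&2.1&14\\
$(u)$&1&28&10&&\\
$(u)$&2&73&25&&
\end{tabular}
\caption{The right-hand side of \eqref{e:lim} in units of $10^{-7}$.}
\label{t:lim}
\end{table}

In model $(d)$ the limit rises by a factor of 20 or more relative to \cite{BKM},
and by a factor of 3--6 relative to \cite{BW}. In model $(b)$ it is about twice
that of \cite{BKM}, but remains below that of \cite{BW}.

The absolute values have further uncertainties. Taking $m_b=4.78$ GeV lowers all
entries by a factor of 1.5--1.7. The negative spectator correction to the
inclusive $B^+$ width in model $(d)$ \cite{MohHQE} raises the limits. The
lattice coupling \cite{RQCD}, evolved to 1 GeV, is
$\lambda_p\simeq-(41\pm4)\times10^{-3}$ GeV$^2$. Using it multiplies our central
values by $0.43$ and our lower edges by about $0.55$. The model-$(d)$ limits
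then still exceed both earlier ones.

Our limits in models $(d)$ and $(u)$ are comparable to the present experimental
sensitivity \cite{BaBar,Belle}. Given these uncertainties, we do not claim an
exclusion.

\section{Conclusion}
\label{s:con}

With the Ioffe current, $B$-meson DAs containing one light quark determine only
the isoscalar $B\to p$ form factors. This holds to all orders and explains the
factor of two found in \cite{BKM}. The condensate terms \eqref{e:Fb} and
\eqref{e:Fd} restore the isovector part, which dominates in the heavy-quark
limit. They contribute to all four invariant amplitudes, so the $N(1535)$ pole
can be removed consistently.

The model-$(d)$ branching fraction grows by an order of magnitude, and its
relative uncertainty shrinks. For $m_\Psi=1$--$2$ GeV, testing this model
requires a sensitivity of a few times $10^{-7}$, instead of the $10^{-8}$
estimated in \cite{BKM}.

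The selection rule is exact in perturbation theory. The numerical results are
sum-rule estimates, which rely on duality, vacuum factorization and a model of
the DAs. We have not calculated the $O(\alpha_s)$ corrections, the corrections
to the static limit, the gluon-condensate terms, or the product of $\qq$ with
three-particle DAs. In the $U$-spin limit, the same sum rules describe
$B^+\to\Sigma^+\Psi$ for the $bus$ operators, which are less constrained by LHC
data \cite{Hiller}.

\appendix
\numberwithin{equation}{section}

\section{Distribution amplitudes}
\label{a:DA}

The two-particle DAs \cite{GN,BJM}, in the convention of \cite{BKM}, are defined
by
\begin{equation}
\langle0|\bar h_{v\alpha}(0)[0,x]u_\beta(x)|B^+\rangle
=\frac{if_Bm_B}{4}\int_0^\infty\! d\omega\,e^{-i\omega v\cdot x}
\Big[\big(a_+-\tfrac i2\slashed x\Delta\big)(1+\slashed v)\gamma_5\Big]_{\beta\alpha}.
\end{equation}
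Here $a_\pm=\phi_\pm+x^2g_\pm$ and
$\Delta=\Phi+x^2G=\int_0^\omega d\omega'(a_+-a_-)$. The blocks we need are
\begin{equation}
\begin{gathered}
\langle0|H_\alpha(0)\,u_{L,R\,\beta}(x)|B^+\rangle
=-\frac{if_Bm_B}{4}\int_0^\infty\! d\omega\,e^{-i\omega x^0}
(W_{L,R})_{\beta\alpha},\\
W_L=a_+-\tfrac i2\bar x\Delta,\qquad W_R=a_+-\tfrac i2\hat x\Delta .
\end{gathered}
\label{e:W}
\end{equation}
Integration by parts in $\omega$ replaces $ix^0\Delta$ by $a_+-a_-$. Since
$\hat x\hat x=2x^0\hat x-x^2$, under the integral we have
\begin{equation}
\hat xW_R=\hat x\,a_-+\tfrac i2x^2\Delta .
\label{e:ibp}
\end{equation}
We use the exponential models \cite{GN,BJM,GKvD} adopted in \cite{BKM}. With
$y=\omega/\lambda_B$,
\begin{equation}
\begin{aligned}
\phi_+&=\frac{ye^{-y}}{\lambda_B},&
\phi_-&=\frac{e^{-y}}{\lambda_B}
\Big[1+\frac{1-R}{2(1+2R)}\Big(1-2y+\frac{y^2}2\Big)\Big],\\
g_+&=\frac{3\lambda_B}{16}\,\frac{3+4R}{1+2R}\,y^2e^{-y},\quad&
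g_-&=\frac{3\lambda_B}{4}\,ye^{-y}.
\end{aligned}
\end{equation}

\section{Fourier and Borel transforms}
\label{a:tr}

Let $I_n=(i/\pi^2)\int d^4x\,e^{i\ell\cdot x}(x^2)^{-n}$. Up to polynomials,
\begin{equation}
I_1=\frac4{\ell^2},\qquad I_2=-L,\qquad I_3=\frac{\ell^2L}{8},\qquad
I_4=-\frac{\ell^4L}{192}.
\label{e:FT}
\end{equation}
A factor $x_\mu$ acts as $-i\partial/\partial\ell^\mu$.

At fixed $q^2$ we have $\ell^2=\sbar\,[P^2-s(\omega)]$, with
$s(\omega)=\omega m_B-\sigma q^2/\sbar$. Let $\omega_0$ be the smaller root of
$s(\omega)=s_0$. The region $\omega\sim m_B$ lies outside the static
approximation and is dropped. The DAs are exponentially small there.

The transform $A_n\to\hat A_n$ integrates the spectral density up to $s_0$ with
the weight $w(s)=e^{(m_p^2-s)/M^2}$. For a function $f(\omega)$ it gives
\begin{align}
\int\! d\omega\,\frac{f}{\ell^2}&\to-\Sb[f],&
\Sb[f]&=\int_0^{\omega_0}\! d\omega\,w(s(\omega))\,\frac{f}{\sbar},\\
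\int\! d\omega\,\frac{f}{\ell^4}&\to\Tb[f],&
\Tb[f]&=\frac{\Sb[f/\sbar]}{M^2}
+w(s_0)\,\frac{f}{\sbar^2s'}\bigg|_{\omega_0},\\
\int\! d\omega\,f\,\ell^{2n}L&\to-\int_0^{\omega_0}\! d\omega\,f\,\sbar^nE_n,&
E_n&=\int_{s(\omega)}^{s_0}\! ds\,[s-s(\omega)]^nw(s),
\end{align}
where $s'=ds/d\omega$. The first and third rules follow from the discontinuities
of $1/\ell^2$ and $L$.

For the second rule put $r(s)=f/(\sbar^2s')$. Then
\[
\int\! ds\,\frac{r(s)}{(s-P^2)^2}=\frac{r(0)}{-P^2}
+\int\! ds\,\frac{r'(s)}{s-P^2}
\;\to\; r(0)w(0)+\int_0^{s_0}\! ds\,r'(s)\,w(s).
\]
One more integration by parts yields $\Tb[f]$.

\end{document}
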